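\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\title[Ternary forms of arbitrary degree]{On the rank and the identifiability of ternary forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ternary forms of degree $d$ with a given non-redundant Waring decomposition $A$ of length $r$. For $A$ general, every $d\geq 8$ and every subgeneric $r$, we find the dimension of the locus of forms having another decomposition of length at most $r$. We prove that this locus, when non-empty, is irreducible, and that its general member has exactly two minimal decompositions. We also determine which ranks occur, and in which codimension. For specific forms, we give an effective identifiability criterion whose cost is polynomial in $d$ whenever $r$ exceeds the bound of Angelini and Chiantini by a fixed amount.
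\end{abstract}

\maketitle

\section{Introduction}

This paper studies when a given Waring decomposition $T=\sum_{i=1}^r\lambda_iL_i^d$ of a complex ternary form is the only one with at most $r$ summands. In that case $T$ has rank $r$ and is called identifiable. We regard the $L_i$ as a set $A$ of $r$ points of $\Pj^2$. Throughout, $d\geq 8$ and
$$m=\lfloor d/2\rfloor,\qquad D=\binom{d+2}2,\qquad M=\binom{m+2}2 .$$

The general form has rank $\lceil D/3\rceil$ \cite{AH}, and the general form of rank $r<D/3$ is identifiable \cite{COVa}. For a specific form one has criteria based on Kruskal ranks \cite{COVb}, on flattenings \cite{IK,OO} and on Hilbert functions \cite{Ba,MO}. Angelini and Chiantini proved in \cite[Theorem 3.1]{AC1} that, if a Kruskal rank and a value of the Hilbert function of $A$ are maximal, then all non-zero coefficients give an identifiable form of rank $r$, provided that
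$$r\leq r_0:=\begin{cases}M-2& d\text{ even},\\ M+\lfloor m/2\rfloor & d\text{ odd}.\end{cases}$$
They also showed that for $r=r_0+1$ the answer depends on the coefficients.

Since $r_0\sim d^2/8$ and $D/3\sim d^2/6$, about a quarter of the subgeneric lengths lie above $r_0$. To our knowledge, the bad coefficients have been described there in two cases, both by liaison. For $(d,r)=(8,14)$ they form a variety of projective dimension $11$, whose general member has exactly two minimal decompositions \cite[Section 4]{AC1}. For $(d,r)=(9,18)$ they form a hypersurface, and forms of rank $17$ appear \cite{AC2}. Special forms of degree $10$ are studied in \cite{ACO}. For larger $r$, the union of two decompositions is in general no longer a complete intersection.

We treat all degrees and all subgeneric lengths. Let $A$ be general and $r_0<r<D/3$. We prove that \emph{the bad coefficients form an irreducible locus of codimension $D-3r$, whose general member has rank $r$ and exactly two minimal decompositions} (Theorems \ref{main} and \ref{two}). The only exception is $d$ even and $r=r_0+1$. There the codimension is one less, the other assertions remain true, and the closure of the locus is defined by explicit linear equations in the $1/\lambda_i$ (Theorem \ref{linear}). Theorem \ref{main} also gives, for every $r\leq D$, the least rank of a combination of $r$ general powers with non-zero coefficients. This contains the bound for minimality in \cite[Section 3]{AC1}.

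For specific decompositions of length $r=r_0+k$, we give a criterion which costs $d^{O(k)}$ operations and succeeds on a dense open set of data (Theorem \ref{algo}). It is a sufficient condition, and its constants make it of theoretical interest only. We do not obtain a criterion of polynomial cost near the generic rank.

Our starting point is that two decompositions whose union lies on no curve of degree $m$ have transverse Terracini spaces. We combine this with the rank two bundle attached to a Cayley--Bacharach set \cite{GH}, whose instability is used as in Reider's method (see \cite{La}). The study of identifiability through tangent hyperplanes goes back to \cite{CC}.

Section \ref{prel} collects the tools. In Section \ref{span} we compute the dimensions of the loci and prove their irreducibility. In Section \ref{number} we count decompositions. Section \ref{specific} contains the criteria for specific forms and some examples.

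\section{Preliminaries}\label{prel}

\subsection{Notation}
Put $\ell_0=(m+1)(d+2-m)$. It equals $2M$ for $d$ even and $2M+m+1$ for $d$ odd. We have $2\ell_0=D+3(m+1)$ and $4\ell_0<(d+3)^2$.

Let $R$ be the coordinate ring of the plane of linear forms, so that $R_d$ is dual to $S^d\C^3$. For a finite scheme $X$ of length $\ell(X)$, let $\sn X=(I_X)_d^\perp\subset S^d\C^3$. We call $X$ \emph{independent} if $\dim\sn X=\ell(X)$. Dimensions of sets of forms are affine dimensions.

For a finite set $A$, let $2A$ be the union of the double points supported on $A$, and let $N_A=(I_{2A})_d$. The pairs $(z,a)$ with $z\in\Pj^2$ and $a\in\sn z$ form a smooth threefold. At a point with $a\neq0$, the differential of $(z,a)\mapsto a$ has image $\sn{2z}$. In an affine chart we identify $\sn z$ with $\C$, through the evaluation at $z$.

\begin{defn}
Let $A$ be an independent set of $r$ points. We write $\sn A^\circ$ for the set of forms in $\sn A$ whose $r$ coefficients $\lambda_p$ are non-zero. For $s\leq r$, let $W_s(A)$ be the set of $T\in\sn A^\circ$ which lie in $\sn B$ for some set $B\neq A$ of at most $s$ points.
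\end{defn}

Thus $T\in\sn A^\circ$ is identifiable of rank $r$ exactly when $T\notin W_r(A)$. For $s<r$, the set $W_s(A)$ consists of the forms in $\sn A^\circ$ of rank at most $s$.

\subsection{General points and adjoint curves}

\begin{thm}\label{known}
Let $A$ be a general set of $r$ points of $\Pj^2$.
\begin{enumerate}
\item \cite{AH} $\dim(I_{2A})_n=\max\{0,\binom{n+2}2-3r\}$, except for $(n,r)=(2,2),(4,5)$, where the space is spanned by a square.
\item \cite{ArC}, \cite[Corollary 3.8]{Tr} If $3r<D$, the general curve in $N_A$ has nodes at $A$ and no other singularities.
\end{enumerate}
\end{thm}

The tangent bundle $\Theta$ of $\Pj^2$ has $h^0(\Theta(j))=(j+2)(j+4)$ for $j\geq-1$.

\begin{prop}\label{theta}
If $j\geq0$ and $2r<h^0(\Theta(j))$, a general set $A$ of $r$ points imposes $2r$ conditions on $H^0(\Theta(j))$, and some section vanishing on $A$ has only simple zeros.
\end{prop}
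\begin{proof}
The pairs $(A,\sigma)$ with $A$ general and $\sigma|_A=0$ form an irreducible variety of dimension at least $h=h^0(\Theta(j))$. Consider those with $\sigma=P\sigma'$, where $\deg P=e\in[1,j+1]$ and $\sigma'$ has finitely many zeros. At most $e(e+3)/2$ points of $A$ lie on $P$. So these pairs depend on at most
$$e(e+3)+h^0(\Theta(j-e))=h-e(2j+3-2e)<h$$
parameters. Hence $(A,\sigma)\mapsto\sigma$ is generically finite. It follows that the variety has dimension $h$ and that the map is dominant. A general section has simple zeros, since $\Theta(j)$ is globally generated.
\end{proof}

For a reduced plane curve $H$, let $\Gamma_H$ be the scheme defined by the conductor. It is supported on the singular locus, and it is reduced at the nodes. The following facts are classical (compare \cite{DH} for the second).

\begin{prop}\label{adj}
Let $H$ be a reduced curve of degree $n$.
\begin{enumerate}
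\item $\Gamma_H$ imposes independent conditions in every degree $j\geq n-2$.
\item Let $H_t$ be a one-parameter family with $H_0=H$, and let $C_t\subset\operatorname{Sing}H_t$, $t\neq0$, be a family of finite sets. Then the flat limit of $C_t$ is contained in $\Gamma_H$.
\end{enumerate}
\end{prop}
\begin{proof}
The conductor, twisted by $n-3$, is the direct image of the canonical bundle of the normalization. Its higher twists have no $H^1$, which gives (1).

The total surface $S$ of the family is singular along the curve swept out by the $C_t$, so the conductor of $S$ vanishes there. Let $\nu:S'\to S$ be the normalization. Since $S'$ is Cohen--Macaulay, its central fibre $H'$ is reduced, and it is a partial normalization of $H$. The conductor $\nu_*\omega_{S'}\otimes\omega_S^{-1}$ restricts on $H$ to the ideal $\nu_*\omega_{H'}\otimes\omega_H^{-1}$, which contains the conductor of $H$. So every local equation of $\Gamma_H$ lifts to a function vanishing on the $C_t$.
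\end{proof}

\subsection{The Cayley--Bacharach property and rank two bundles}

\begin{defn}
A \emph{relation} with support a finite set $Z\neq\emptyset$ is a family of non-zero vectors $a_z\in\sn z$, $z\in Z$, with $\sum a_z=0$.
\end{defn}

Such a family exists exactly when $Z$ has the Cayley--Bacharach property in degree $d$.

\begin{rem}\label{diff}
Let $T\in W_s(A)$, and let $B$ be as in the definition. The difference of the two expressions of $T$ is a relation with support $A'\cup B'$, where $A'\subset A$ and $B'\subset B\setminus A$. Since $A\setminus A'\subset B$, we have $\ell(B')\leq\ell(A')$.
\end{rem}

\begin{prop}\label{trans}
Let $Z$ support a relation, and let $H\neq0$ be a form of degree at most $d+1$, singular at all points of $Z$. If $H=P^2H_1$ with $H_1$ reduced, then $P$ vanishes on $Z$.
\end{prop}
\begin{proof}
Otherwise the numbers $a_zP(z)$ give a linear dependence, in degree $d-\deg P$, among the points of $Z$ outside $P$. These points are singular on $H_1$, against Proposition \ref{adj}(1).
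\end{proof}

We recall the Serre correspondence, in the form of \cite{GH}. Relations on $\ell$ points, up to a scalar, correspond to isomorphism classes of pairs $(E,\sigma)$. Here $E$ is a rank two bundle with $c_1=d+3$ and $c_2=\ell$, and $\sigma$ is a section with only simple zeros. The support $Z$ is the zero set of $\sigma$, and there is an exact sequence
\begin{equation}\label{serre}
0\to\cO\to E\to\cI_Z(d+3)\to0 .
\end{equation}
For a suitable isomorphism $\det E\cong\cO(d+3)$, at the points of $Z$ in an affine chart,
\begin{equation}\label{res}
a_z=1/\det d\sigma(z).
\end{equation}
For a complete intersection $F=G=0$ this is the Euler--Jacobi formula $a_z=1/\Jac(F,G)(z)$, where $\Jac$ is the Jacobian determinant in the chart.

\begin{prop}\label{bog}
Let $d+3-e$ be the largest degree of a line bundle with a non-zero map to $E$. If $2e\geq d+3$, then $4\ell\geq(d+3)^2$. Otherwise $Z$ lies on a curve of degree $e\leq m+1$, and there is a finite scheme $X$ with
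\begin{equation}\label{hn}
0\to\cO(d+3-e)\to E\to\cI_X(e)\to0,\qquad \ell=e(d+3-e)+\ell(X).
\end{equation}
If $X=\emptyset$, then $Z$ is a complete intersection of type $(e,d+3-e)$.
\end{prop}
\begin{proof}
In the first case $E$ is slope semistable, so $c_1^2\leq4c_2$ (see \cite{La}). In the second, maximality gives \eqref{hn}. The line bundle has positive degree, so it maps non-trivially to $\cI_Z(d+3)$. If $X=\emptyset$, the sequence splits.
\end{proof}

\begin{rem}\label{small}
We record two consequences.

(a) If $Z$ lies on no curve of degree $m$, then $\ell\geq\ell_0$. Equality holds only for complete intersections of type $(m+1,d+2-m)$.

(b) Suppose that $Z$ contains a general set $A'$ of $r'<M$ points, and that $\ell\leq2r'$. Then $\ell<\ell_0$, so $e\leq m$ and $e(d+3-e)\leq\ell\leq2r'\leq e(e+3)$. This forces $d=2m$, $r'=M-1$ and $\ell=2r'$, and $Z$ is a complete intersection of type $(m,m+3)$. Let $P$ be the curve of degree $m$ through $A'$. These relations are parametrized by an open subset of $(I_{A'})_{m+3}/PR_3$, a space of dimension $3m=4r'-D+1$.
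\end{rem}

\section{The rank of the forms spanned by general points}\label{span}

In this section we describe the sets $W_s(A)$ for $A$ general. Put $\delta=1$ if $r\geq\binom{m+3}2$ and $\delta=0$ otherwise, and let
$$s_0(r)=\max\left\{\left\lceil\frac{D+1-r}3\right\rceil,\ \ell_0-r+\delta\right\}.$$

\begin{thm}\label{main}
Let $A$ be a general set of $r\leq D$ points, and let $s\leq r$.
\begin{enumerate}
\item If $r<M$, then $W_s(A)$ is empty, unless $d=2m$ and $r=s=M-1$.
\item If $r\geq M$, then $W_s(A)$ is non-empty if and only if $s\geq s_0(r)$.
\item If $M\leq r<D/3$ and $s\geq s_0(r)$, the closure of $W_s(A)$ has pure codimension $D-3s$ in $\sn A$. It is irreducible if $s\geq M$, in particular if $s=r$.
\end{enumerate}
Consequently, the least rank of a form in $\sn A^\circ$ is $\min\{r,s_0(r)\}$.
\end{thm}

The inequality $r\geq s_0(r)$ is equivalent to $2r\geq\ell_0$. So for $s=r$ part (3) covers all $r_0<r<D/3$, apart from the exception in (1), which is the object of Theorem \ref{linear}.

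Let $\Sigma_\ell$ be the set of ordered $\ell$-tuples of pairs $(z_i,a_i)$ with $a_i\in\sn{z_i}$ and $\sum a_i=0$. Let $\Sigma_\ell^\circ$ be the open subset where the sum map is a submersion. It is smooth of dimension $3\ell-D$. Let $\cR_\ell\subset\Sigma_\ell$ be the open subset where the $a_i$ are non-zero, and the $z_i$ are distinct and lie on no curve of degree $m$. We denote by $\pi_r$ the projection to the first $r$ points.

\begin{claim}\label{smooth}
$\cR_\ell\subset\Sigma^\circ_\ell$. Appending a pair $(z,0)$ to an element of $\cR_\ell$ gives a point of the closure of $\cR_{\ell+1}$ in $\Sigma_{\ell+1}^\circ$.
\end{claim}
\begin{proof}
By Proposition \ref{trans} we have $N_Z=0$, so the differential of the sum is onto. This persists after appending $(z,0)$. Near that point, the loci where $a_{\ell+1}=0$, or where $z_{\ell+1}$ equals another point, have dimension at most $3\ell-D+2$. This is less than $\dim\Sigma^\circ_{\ell+1}$.
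\end{proof}

\begin{claim}\label{irr}
$\cR_\ell$ is irreducible for $\ell_0\leq\ell\leq D$.
\end{claim}
\begin{proof}
For $\ell=\ell_0$ this follows from Remark \ref{small}(a), because the hyperplane sections of a smooth irreducible curve have full symmetric monodromy \cite{Ha}. Let $\ell>\ell_0$, and let $(Z,a)$ be general in a component of $\cR_\ell$. We work in a chart containing $Z$.

\emph{Step 1: $H^1(\cI_Z(d+1))=0$.} Otherwise there is a linear dependence $b=(b_z)\neq0$ in degree $d+1$, varying holomorphically with $(Z,a)$. Let
$$K=\{(dF_z)_z: F\in(I_Z)_d\}\subset\textstyle\bigoplus_z T_z^*\Pj^2 .$$
By Claim \ref{smooth}, the velocities $(v_z)$ of arcs in $\cR_\ell$ are exactly the vectors annihilated by $aK$. Differentiating $b$ shows that they also satisfy $\sum b_zdG_z(v_z)=0$ for all $G\in(I_Z)_{d+1}$. Taking $G=LF$, we see that $K$ is stable under multiplication by the function $bL/a$ on $Z$, for every linear form $L$.

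The space $(I_Z)_d$ is non-zero, so it contains a reduced curve. The support of $b$ is dependent in degree $d$. By Proposition \ref{adj}(1), the curve is smooth at some $z_0$ with $b_{z_0}\neq0$. For general $L$, the value of $bL/a$ at $z_0$ is taken nowhere else, so the projection onto the summand of $z_0$ preserves $K$. Hence some non-zero $F\in(I_Z)_d$ is singular along $Z\setminus\{z_0\}$. Multiply $F$ by a general line through $z_0$. By Proposition \ref{trans}, $Z$ lies on a curve whose square divides $F$, a contradiction.

By \eqref{serre} we now have $H^1(E)=H^2(E)=0$.

\emph{Step 2: $\operatorname{Ext}^2(E,E(-1))=0$.} Otherwise, by duality, there is a non-zero map $E\to E(-2)$, necessarily of rank one. Its kernel and its image give two line bundles in $E$ whose degrees add up to at least $d+5$. So $2e\leq d+1$ in Proposition \ref{bog}, which forces $d=2m+1$ and $e=m+1$. In \eqref{hn} we have $w:=\ell(X)=\ell-\ell_0>0$.

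The scheme $X$ depends on $2w$ parameters, the extension on $w-1$, and $h^0(E)=\chi(E)=m^2+7m+13-w$. The scalars and the maps $E\to\cO(m+1)\to\cO(m+3)\to E$ give a $7$-dimensional group of automorphisms. It acts freely on the sections with simple zeros, because $\operatorname{Hom}(\cI_Z(d+3),E)=0$. So the pairs $(E,\sigma)$ depend on at most $m^2+7m+5+2w$ parameters. But our component, modulo scalars, has dimension $3\ell-D-1=m^2+7m+5+3w$, a contradiction.

\emph{Step 3.} By \cite{HL}, the stack of torsion-free sheaves on $\Pj^2$ with given rank and Chern classes and with $\operatorname{Ext}^2(E,E(-1))=0$ is irreducible. Where $H^1=H^2=0$, the sections form a vector bundle over it. By Steps 1 and 2, $\cR_\ell/\Sy_\ell$ is irreducible.

So $\Sy_\ell$ permutes transitively the components of the closure of $\cR_\ell$ in $\Sigma^\circ_\ell$, and these components are disjoint. By induction and Claim \ref{smooth}, one of them contains all elements of $\cR_{\ell-1}$ with a pair $(z,0)$ appended. It is stable under $\Sy_{\ell-1}$. Replacing the last pair $(z,a)$ of an element of $\cR_{\ell-1}$ with $(z,(1-t)a),(z,ta)$, $0\leq t\leq1$, gives a path in $\Sigma_\ell^\circ$. This path shows that the component is also stable under the transposition $(\ell-1\ \ell)$. Hence it is the only one.
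\end{proof}

\begin{claim}\label{dom}
Let $\ell=r+s$. If $\pi_r:\cR_\ell\to(\Pj^2)^r$ is dominant, then $s\geq s_0(r)$. The converse holds for $\ell\leq D+1$.
\end{claim}
\begin{proof}
Relations can be rescaled, so dominance implies $3\ell-D\geq 2r+1$. By Remark \ref{small}(a) it also implies $\ell\geq\ell_0+\delta$. Together these say $s\geq s_0(r)$.

For the converse, let first $\ell=\ell_0$ and $\delta=0$. Then $r$ general points of a general curve of degree $m+1$ are general in the plane. A general divisor cut on this curve in degree $d+2-m$ can be made to pass through them.

For $\ell>\ell_0$ put $\rho=\lfloor(3\ell-D-1)/2\rfloor$. We must show that $\pi_\rho$ is dominant. Write $Z=A\cup B$, where $A$ consists of the first $\rho$ points. The map $\pi_\rho$ is a submersion exactly where
\begin{equation}\label{sub}
\textstyle\bigoplus_{p\in A}\sn p\oplus\bigoplus_{q\in B}\sn{2q}\longrightarrow S^d\C^3
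\end{equation}
is onto. We find by induction a point of $\cR_\ell$ where this holds and $\dim\sn Z=\ell-1$.

Let $\ell=\ell_0+1$. For $d$ odd, $\rho=\binom{m+4}2-2$, and we argue as above with complete intersections of type $(m+2,m+2)$. For $d$ even, $\Theta(m)$ has $c_1=d+3$, $c_2=\ell$ and $h^0=3\ell-D>2\rho$, so Proposition \ref{theta} applies. In both cases \eqref{serre} gives $h^0(\cI_Z(m))=0$ and $h^1(\cI_Z(d))=1$.

Now pass from $\ell\leq D$ to $\ell+1$. The kernel of \eqref{sub} has dimension $1$ or $2$, and $\rho$ increases by this same number. If it is $2$, then, since $\dim\sn Z=\ell-1$, some element of the kernel has a component outside $\sn q$ at some $q\in B$. We move $q$ to $A$, and the image of \eqref{sub} becomes a hyperplane. In both cases we add to $A$ a general point with coefficient zero. Then \eqref{sub} is onto, and $\dim\sn Z$ has increased by one. By Claim \ref{smooth}, nearby points of $\cR_{\ell+1}$ have the required properties.
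\end{proof}

Fix a general $A$ with $M\leq r\leq D$. Let $\mathcal Y$ be the set of points of $\Sigma_{r+s}$ over $A$ such that the coefficients on $A$ are non-zero, and the last $s$ points are distinct and form a set $B\neq A$. The map $\varphi=a_1+\dots+a_r$ sends $\mathcal Y$ onto $W_s(A)$. Put $Y=\mathcal Y\cap\cR_{r+s}$. It is the fibre of $\pi_r:\cR_{r+s}\to(\Pj^2)^r$.

\begin{claim}\label{strata}
$\mathcal Y\setminus Y$ is empty or has dimension less than $r+3s-D$. In particular $Y$ is dense in $\mathcal Y$.
\end{claim}
\begin{proof}
A point of $\mathcal Y$ gives a relation as in Remark \ref{diff}, with $r'=\ell(A')\geq s'=\ell(B')$. Let $t=\ell(A\cap B)\geq r-r'$ and $u=s-s'-t$. Up to finitely many choices, the point is determined by the relation, by $t$ coefficients, and by the positions of $u$ points with coefficient zero. By Claim \ref{smooth} and Remark \ref{small}(b), the number of parameters is at most
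$$(r'+3s'-D+\epsilon)+t+2u=(r+3s-D)-(r-r')-2t-u+\epsilon ,$$
where $\epsilon=1$ if $r'=M-1$ and $\epsilon=0$ otherwise. If $\epsilon=1$, then $t\geq1$. So the number is less than $r+3s-D$ unless $t=u=0$, that is, unless the point lies in $Y$. Finally, every component of $\mathcal Y$ has dimension at least $r+3s-D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Remarks \ref{diff} and \ref{small}(b). Part (2) follows from Claims \ref{dom} and \ref{strata}, since the sets $W_s(A)$ increase with $s$ and $r+s_0(r)\leq D+1$.

In (3), $\cR_{r+s}$ is irreducible and $\pi_r$ is dominant. By symmetry, at a general point of $\cR_{r+s}$ the set $B$ is also general, so $2B$ is independent. Hence $\varphi$ is generically finite on each component of $Y$, and these have dimension $r+3s-D$.

Suppose $s\geq M$. The closure of $\cR_{r+s}$ in $\Sigma^\circ_{r+s}$ is smooth and irreducible. So its fibre over $A$ is smooth, and the monodromy permutes the components of the fibre transitively. Let $A'$ consist of the first $r'=\min\{r,\binom{m+3}2-1\}$ points of $A$, and let $s'=\ell_0-r'\leq s$. Consider the points of the fibre obtained from an element of $\cR_{\ell_0}$, supported on $A'$ and on $s'$ points of $B$, by inserting pairs with coefficient zero. They exist by Claims \ref{smooth} and \ref{dom}. Modulo $\Sy_s$, they are parametrized by an open subset of
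$$(I_{A'})_{m+1}\times(I_{A'})_{d+2-m}\times(\Pj^2)^{s-s'}.$$
Hence the components containing them form a single $\Sy_s$-orbit. This orbit is canonically attached to the ordered set $A$, so it is invariant under monodromy. Thus it contains all components, and they all have the same image in $\sn A$.
\end{proof}

\section{The number of decompositions}\label{number}

We now extend to all degrees the birationality found in \cite{AC1,AC2} for $d=8,9$.

\begin{thm}\label{two}
Let $A$ be a general set of $r$ points, with $M\leq r<D/3$ and $s_0(r)\leq s\leq r$. Let $T$ be general in a component of the closure of $W_s(A)$.
\begin{itemize}
\item If $s<r$, then $T$ is identifiable of rank $s$.
\item If $s=r$, then $T$ has rank $r$ and exactly two decompositions of length $r$.
\end{itemize}
\end{thm}

At a general point of $\cR_{r+s}$, both $2A$ and $2B$ are independent. So the differential of $\varphi:\cR_{r+s}\to S^d\C^3$ is injective, with image $\sn{2A}\cap\sn{2B}$, and the image of $\varphi$ has dimension $3r+3s-D$. By Theorem \ref{main} and Remark \ref{small}(b), the sets $W_s(B)$ with $B$ general fill a set of dimension at most $6s-D+1$. This settles the case $s<r$.

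From now on $s=r$, so $2r\geq\ell_0$. Put $c=D-3r\geq1$. We suppose that, at a general point of $\cR_{2r}$, the form $T$ has a third decomposition $C$ of length at most $r$, and we look for a contradiction.

By Claim \ref{strata}, $C$ has $r$ points and is disjoint from $A$, and by symmetry from $B$. The pairs $(A,C)$ and $(B,C)$ lie in a general fibre of $\varphi$, so they are general in $\cR_{2r}$. Computing the tangent space to the image of $\varphi$ in two ways gives $\sn{2A}\cap\sn{2B}\subset\sn{2C}$. Hence
\begin{equation}\label{incl}
N_C\subset N_A\oplus N_B .
\end{equation}
The three spaces have dimension $c$, and any two meet in zero by Proposition \ref{trans}.

\begin{claim}\label{pf}
The case $d$ odd, $2r=\ell_0$ is impossible.
\end{claim}
\begin{proof}
We use isotropic subspaces, as in \cite{RS}. Here $m+1=2u$ with $u\geq3$, and $r=2u(u+1)$. The ideal of $r$ general points has $u+1$ generators of degree $2u$ and $u$ quadratic syzygies \cite{GM}. Let $V_A=(I_A)_{2u}$.

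The sets $A,B$ are linked by a complete intersection of type $(2u,2u+2)$. So $I_A+I_B$ is Gorenstein \cite{PS} with socle degree $d$, and it is the apolar ideal of $T$. It is generated by $V=V_A+V_B$, of dimension $2u+1$. By \cite{BE}, it is the ideal of the submaximal Pfaffians of some $\Omega\in\Lambda^2V\otimes R_2$, which identifies its quadratic syzygies with $V^*$. At each point $z$, the kernel of $\Omega(z)$ is spanned by the evaluation $ev_z$.

The syzygies of $I_A$ form a $u$-dimensional space $U_A\subset V^*$ with $\Omega(U_A)\subset V_A\otimes R_2$. The Hilbert--Burch matrix drops rank at $p\in A$, so $ev_p\in U_A$. These vectors span $V_A^\perp$. Hence $U_A=V_A^\perp$, and $U_A$ is isotropic for $\Omega$. In this way $A,B,C$ give three isotropic $u$-spaces which pairwise meet in zero.

The triples $(\Omega,U,U')$, with $U,U'$ isotropic $u$-spaces and $U\cap U'=0$, form an irreducible variety $\mathcal J$. On a non-empty open subset of $\mathcal J$ the construction can be reversed. The Pfaffians of $\Omega$ define $T$, the maximal minors of $U\to U^\perp\otimes R_2$ are Pfaffians and define $A$, and $U'$ defines $B$. The general element of $\cR_{2r}$ is obtained in this way, up to order and scale. So the general element of $\mathcal J$ has a third isotropic $u$-space $U''$ meeting $U$ and $U'$ in zero.

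The sum $\Lambda^2U+\Lambda^2U'+\Lambda^2U''$ is direct. Indeed, for $\omega\in\Lambda^2U$ and $\omega'\in\Lambda^2U'$, the support of $\omega+\omega'$ is the direct sum of the two supports. So the quadruples $(\Omega,U,U',U'')$ form a variety of dimension
$$\dim\mathcal J+u(u+1)-6\binom u2=\dim\mathcal J-2u(u-2),$$
which cannot dominate $\mathcal J$.
\end{proof}

We may therefore assume that $2r>\ell_0$, or that $d=2m$ and $r=M$.

\begin{claim}
The case $c>d$ is impossible.
\end{claim}
\begin{proof}
The set $A\cup B$ lies on no curve of degree $\lfloor(d+1)/2\rfloor$. For $d$ odd, this is seen by adding points to a complete intersection of type $(m+2,m+2)$. By Proposition \ref{trans}, no non-zero form of degree $d+1$ is singular along $A\cup B$.

Write $H=H_A+H_B$ for $H\in N_C$, according to \eqref{incl}. If $\sum L_iH_i=0$ with $L_i$ linear, then $\sum L_i(H_i)_A=-\sum L_i(H_i)_B$ is singular along $A\cup B$, so it vanishes. Since $3r\leq\binom{d+1}2$, Theorem \ref{known}(1) shows that $I_{2C}$ is $d$-regular. So its truncation in degrees $\geq d$ is generated by $N_C$, with linear syzygies. Hence $H\mapsto H_A$ extends to a map $\cI_{2C}\to\cO$, which must be a scalar multiple of the inclusion. Then $N_C\subset N_A$ or $N_C\subset N_B$, a contradiction.
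\end{proof}

There remains the case $c\leq d$. In the next two claims $A'$ is a general set of $n=r-1$ points, so that $\dim N_{A'}=c+3$.

\begin{claim}\label{red}
All curves in $N_{A'}$ are reduced, except, when $d=2m$ and $r=M$, the double of the curve of degree $m$ through $A'$.
\end{claim}
\begin{proof}
Let $P^2H_1\in N_{A'}$, with $H_1$ reduced and $1\leq e=\deg P\leq m$. The points of $A'$ outside $P$ are singular on $H_1$. By Theorem \ref{known}(1),
$$n\leq\gamma(e):=\frac{e(e+3)}2+\frac13\left(\binom{d-2e+2}2-1\right).$$
The function $\gamma$ is strictly convex, and $3\gamma(1)=D-2d+4<D-d-3\leq3n$. For $d$ odd, $\gamma(m)<M\leq n$. For $d$ even, $\gamma(m)=M-1\leq n$. So $d$ is even, $e=m$ and $n=M-1$.
\end{proof}

\begin{claim}\label{gg}
Every scheme $X\supset2A'$ of length $3n+1$ is independent.
\end{claim}
\begin{proof}
Suppose not, and let $q$ be the point where $X$ differs from $2A'$. There is an identity
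\begin{equation}\label{ident}
\theta(F)+\sum_{p\in A'\setminus\{q\}}\bigl(\alpha_pF(p)+dF_p(w_p)\bigr)=0\qquad(F\in R_d).
\end{equation}
Here $\theta$ is a non-zero differential operator at $q$, of order $0$ if $q\notin A'$ and of order exactly $2$ if $q\in A'$. As $A'$ is general, these data can be chosen to vary holomorphically with $A'$. If $q\in A'$, we keep $q$ fixed and move only the other points.

Let $K\subset N_{A'}$ consist of the curves with multiplicity at least $2$ at $q$ if $q\notin A'$, and at least $3$ if $q\in A'$. By \eqref{ident}, $\dim K\geq c+1\geq2$. By Claim \ref{red}, a general $F\in K$ is reduced, so it determines $A'$ up to finitely many choices. As $A'$ moves, these $F$ therefore fill a family of dimension at least $2n+c+1$ if $q\notin A'$, and at least $2n+c-1$ if $q\in A'$.

Differentiate \eqref{ident} with velocities $v_p$ and evaluate at $F\in K$. We get $\sum\Hess_pF(w_p,v_p)=0$ for all $(v_p)$, so $\Hess_pF(w_p,\cdot)=0$. A tangent vector $\dot F$ to the family satisfies $\dot F(p)=0$ and $d\dot F_p=-\Hess_pF(v_p,\cdot)$, hence $d\dot F_p(w_p)=0$. If $q\in A'$, it is also singular at $q$. These conditions are independent, because $2A'$ is. Let $j$ be the number of non-zero $w_p$. Since $D=3n+c+3$, the family has dimension at most $2n+c+3-j$ if $q\notin A'$, and at most $2n+c+1-j$ if $q\in A'$. In both cases $j\leq2$.

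Since $n\leq\binom{d-2}2$, the set $A'$ imposes independent conditions in degree $d-4$. Choose two lines which miss $q$ and cover the points with $w_p\neq0$. If $q\notin A'$, multiply them by a curve of degree $d-3$ through $A'$ which misses $q$. If $q\in A'$, multiply them by a curve of degree $d-4$ through $A'\setminus\{q\}$ which misses $q$, and by a general conic singular at $q$. The product violates \eqref{ident}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{two}]
We specialize to points $x_p$ of the closure of $\cR_{2r}$ at which $A=A'\cup\{p\}$ and $p$ has coefficient zero. The sets $A'$ and $B$ are each general. They stay fixed, together with $T$, while $p$ is a variable general point. The form $T$ lies in $\sn{A'}^\circ\cap\sn{B'}^\circ$ for a subset $B'\subset B$.

\emph{The specialization.} If $2r>\ell_0$, take $(A',B)$ general in $\cR_{2r-1}$ and $B'=B$. Claims \ref{smooth} and \ref{dom} apply, because $r-1\geq s_0(r)$.

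If $d=2m$ and $r=M$, split a general complete intersection $P=S=0$ of type $(m,m+3)$ into halves $A',B'$, and let $B=B'\cup\{q\}$ with $q$ general. Let a line $L$ and a conic $Q$ cut out $\{p,q\}$. Adding to $S$ a multiple of $P$, we may write $S=LG-QF$. For $t\neq0$ the ideal $(PL+tF,PQ+tG)$ contains $S$. So its zero scheme has a limit contained in $PL=PQ=S=0$, which is the reduced set $A\cup B$ of $\ell_0$ points. Thus $A\cup B$ is a limit of complete intersections of type $(m+1,m+2)$. Their relations tend, up to a scalar, to the only linear dependence on $A\cup B$, which has support $A'\cup B'$.

In both cases Proposition \ref{trans} gives
\begin{equation}\label{zero}
N_{A'}\cap N_B=N_A\cap N_{B'}=0 .
\end{equation}

\emph{The limits of the third decomposition.} By properness, over $x_p$ the pairs $(C,N_C)$ have a limit $(C,N)$, where $C$ is a scheme of length $r$ and $N\subset R_d$ has dimension $c$. By \eqref{incl} and \eqref{zero}, $N\subset N_A\oplus N_B$. Choose an irreducible family of such limits which dominates the plane of the points $p$. Let $\mathcal X$ be the closure of its image in the product of the Hilbert scheme and the Grassmannian. Every $(C,N)\in\mathcal X$ has the following property.

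\begin{itemize}
\item[($\dagger$)] If $N$ contains a reduced curve $H$, then $C\subset\Gamma_H$ and $T\in\sn C$. If moreover $H$ is singular along $A'$ (resp.\ $B'$), then $C$ contains $A'$ (resp.\ $B'$).
\end{itemize}

Indeed $C\subset\Gamma_H$ by Proposition \ref{adj}(2). So $C$ is independent, and $\sn C$ is the limit of the spans. If $A'\subset\Gamma_H$, then $A'\cup C$ is independent, so $T\in\sn{A'\cap C}$ and $A'\subset C$. The same argument applies to $B'$.

Let $(C,N)$ be general in $\mathcal X$, lying over $x_p$. Then $C\neq A$. Otherwise the dependent sets $A_t\cup C_t$, along an arc tending to this limit, would tend to a subscheme of the independent scheme $2A$. It follows that $C\not\supset A'$. For otherwise $N\subset N_{A'}$, hence $N=N_A$ by \eqref{zero}, and Theorem \ref{known}(2) with ($\dagger$) gives $C=A$. In the same way $C\not\supset B'$. By Claim \ref{red} all curves in $N_B$ are reduced, so ($\dagger$) gives $N\cap N_B=0$. Thus $N$ projects isomorphically onto $N_{A'\cup\{p\}}$.

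\emph{The contradiction.} The union of the spaces $N$, for $(C,N)\in\mathcal X$, is a closed irreducible cone in $N_{A'}\oplus N_B$. Its projection to $N_{A'}$ contains $N_{A'\cup\{p\}}$ for general $p$. By Theorem \ref{known}(2), the cone has dimension at least $c+2$. So it meets $N_{A'}$, which has codimension $c$, in dimension at least $2$. By Claim \ref{red} the intersection contains a reduced curve. By ($\dagger$), the corresponding $(C^*,N^*)\in\mathcal X$ has $C^*\supset A'$.

Approach $(C^*,N^*)$ along an arc of general points $(C_t,N_t)$ of $\mathcal X$. For small $t$ the space $N_t$ contains reduced curves, so $T\in\sn{C_t}$. Since $C_t\not\supset A'$, the scheme $A'\cup C_t$ is dependent. Hence its flat limit $Z_0$ is dependent. The cycle of $Z_0$ is at most $[A']+[C^*]$, which is twice $[A']$ plus one point. So $Z_0\cup2A'$ has length at most $3n+1$. This contradicts Claim \ref{gg}.
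\end{proof}

\section{The identifiability of specific forms}\label{specific}

In this section $A$ is any independent set of $r=r_0+k$ points, placed in an affine chart, and $T\in\sn A^\circ$ has coefficients $\lambda_p$. We use the following condition.

\begin{itemize}
\item[($*$)] For $1\leq e<d/2$, every curve of degree $e$ contains fewer than $e(d+3-e)/2$ points of $A$.
\end{itemize}

The hypothesis of \cite[Theorem 3.1]{AC1} implies ($*$). Indeed, if the Kruskal rank in degree $j=\lfloor(d-1)/2\rfloor$ is maximal, then a curve of degree $e\leq j$ contains at most $e(2j+3-e)/2$ points of $A$. So the next proposition, which is close in spirit to \cite{EP}, contains that theorem.

\begin{prop}\label{star}
Assume ($*$), and let $B\neq A$ be a decomposition of $T$ of length at most $r$. Then the relation of Remark \ref{diff} has $e\geq d/2$ in Proposition \ref{bog}, and $\ell(A\cap B)<2k$. In particular $W_r(A)=\emptyset$ for $r\leq r_0$.
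\end{prop}
\begin{proof}
If $2e<d+3$, a curve of degree $e$ contains at least $\ell/2\geq e(d+3-e)/2$ points of $A$. So $e\geq m':=\lceil d/2\rceil$ in all cases, and
$$2r-\ell(A\cap B)\geq\ell\geq m'(d+3-m')>2r_0 .\qedhere$$
\end{proof}

\begin{thm}\label{linear}
Let $d=2m$ and $r=M-1$. Assume that $A$ lies on a unique curve $P$ of degree $m$, and that $P$ is smooth. Then $T$ has rank $r$. It is not identifiable if and only if there is $S\in(I_A)_{m+3}$, transverse to $P$, with
$$1/\lambda_p=\Jac(P,S)(p)\qquad\text{for all }p\in A .$$
For $A$ general, in the coordinates $1/\lambda_p$ the set $W_r(A)$ is dense in a linear space of codimension $m(m-3)/2=D-3r-1$. Each of its members has exactly two decompositions of length $r$.
\end{thm}
\begin{proof}
The set $A$ imposes independent conditions in degree $m$. If a curve $C$ of degree $e<m$ contained $e(d+3-e)/2=h^0(\cO_C(m))$ of its points, then $C$ would be contained in $P$. So ($*$) holds.

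Since $2r=m(m+3)$, the previous proof shows that a second decomposition $B$ has $r$ points, and that $A\cup B$ is a reduced complete intersection $P=S=0$. The criterion is now \eqref{res}.

The map $S\mapsto\Jac(P,S)|_A$ is linear on the space $(I_A)_{m+3}/PR_3$, of dimension $3m$. A non-zero element of its kernel cuts on $P$ the divisor $2\sum_{p\in A}p$. This does not happen for general points on a curve of positive genus. So for general $A$ the form $T$ determines $S$ modulo $P$, hence $B$. Moreover, for general $A$ the general $S$ is transverse to $P$.
\end{proof}

\begin{thm}\label{algo}
Let $r=r_0+k<D/3$ with $k\geq1$. There is a test on $(A,\lambda)$, using $d^{O(k)}$ arithmetic operations and comparisons, with the following properties. If it succeeds, then $T$ is identifiable of rank $r$. It succeeds on a dense Zariski open set of pairs $(A,\lambda)$.
\end{thm}

Let $j$ be the least integer with $j\geq12\sqrt k$ and $j\equiv d+1\pmod 2$, and put $t=(d+3+j)/2$.

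\begin{claim}\label{jac}
Assume ($*$) and $T\in W_r(A)$. There are $F,G\in(I_A)_t$ and a non-zero $P\in R_j$ such that $P(p)/\lambda_p=\Jac(F,G)(p)$ for all $p\in A$.
\end{claim}
\begin{proof}
Take $B$ and $(E,\sigma)$ as in Proposition \ref{star}. Some form $Q\neq0$ of degree $h=\lceil2\sqrt k\rceil$ vanishes on $A\cap B$. Put $g=j-2h\geq6\sqrt k$, and let $E'$ be the twist of $E$ with $c_1=g$. Since $e\geq d/2$, the rank one subsheaves of $E'$ have degree at most $(g+3)/2$. So $H^2(E')=0$ by duality. As $c_2(E)\leq2r\leq(d+3)^2/4+2k$, Riemann--Roch gives
$$h^0(E')\geq g^2/4+3g/2+2-2k>(g+5)(g+7)/8 .$$
No rank one subsheaf has so many sections. So there are sections $\eta_1,\eta_2$ of $E'$ with $\eta_1\wedge\eta_2\neq0$. Put
$$F=Q\,\sigma\wedge\eta_1,\qquad G=Q\,\sigma\wedge\eta_2,\qquad P=Q^2\eta_1\wedge\eta_2 .$$
At $p\in A\setminus B$ we have $\sigma(p)=0$, so $\Jac(F,G)(p)=P(p)\det d\sigma(p)=P(p)/\lambda_p$ by \eqref{res}. At $p\in A\cap B$ both sides vanish.
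\end{proof}

\subsection{The algorithm}
Assume $k\leq10^{-8}d^2$ and put $\tau=10^4k$. Let $\mathcal F=\cO(m)^2$ for $d$ even and $\mathcal F=\Theta(m-1)$ for $d$ odd.
\begin{enumerate}
\item[1)] Check that $A$ is independent and that all $\lambda_p$ are non-zero. For each subset of $r_0$ points of $A$, check that it imposes $2r_0$ conditions on $H^0(\mathcal F)$, and that the sections vanishing on it have no common factor.
\item[2)] Compute the space $J$ of forms $\Psi$ of degree $\tau$ on $\C^r$ such that $\Psi(\Jac(F,G)|_A)=0$ for all $F,G\in(I_A)_t$.
\item[3)] Check that the forms $P\mapsto\Psi\bigl((P(p)/\lambda_p)_{p\in A}\bigr)$, for $\Psi\in J$, have no common zero $P\neq0$ in $R_j$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{algo}]
If $k>10^{-8}d^2$, then $r=O(k)$. We decide directly whether $T=\sum_{i=1}^rL_i^d$ has a solution in which $L_1$ is not a multiple of a point of $A$. This is a problem in $3r$ unknowns, solved with $d^{O(r)}$ operations by \cite{Re}. For general data there is no solution, by Theorems \ref{main} and \ref{linear}. So let $k\leq10^{-8}d^2$.

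\emph{Correctness.} Suppose that a curve $C$ of degree $e$ violates ($*$). Since $e(d+3-e)\leq2r_0$, it does so for a subset $A_1$ of $r_0$ points. The evaluation at $A_1\cap C$ factors through $H^0(\mathcal F)/H^0(\mathcal F(-e))$, which has dimension $e(d+3-e)$. If the evaluation is onto, it is therefore injective on this quotient, and all sections vanishing on $A_1$ are divisible by $C$. So 1) implies ($*$). By Claim \ref{jac}, step 3) then implies $T\notin W_r(A)$.

\emph{Cost.} There are $\binom rk\leq d^{2k}$ subsets in 1). Step 2) is a linear system of size $d^{O(\tau)}$. In 3) there are $\nu=\binom{j+2}2=O(k)$ variables. By Macaulay's theorem, the condition says that the forms generate all forms of degree $\nu(\tau-1)+1$. This is the maximality of the rank of one matrix of size $d^{O(k)}$.

\emph{Effectiveness.} A general $A$ passes 1): use Proposition \ref{theta} for $d$ odd, and a general pencil of curves of degree $m$ for $d$ even. It also imposes independent conditions in degree $t$. Fix any $A$ with these two properties. Since $r\geq d^2/8$,
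$$v:=\dim(I_A)_t\leq\tfrac12(d/2+10\sqrt k)^2-d^2/8\leq6d\sqrt k .$$
Let $\beta$ be the dimension of the zero set of $J$ in $\C^r$. The substitution in 2) produces forms of bidegree $(\tau,\tau)$ in $(F,G)$. Together with Noether normalization, this gives
$$\Bigl(\frac\beta\tau\Bigr)^\tau\leq\binom{\beta+\tau-1}\tau\leq\operatorname{codim}J\leq\binom{v+\tau-1}\tau^2\leq\Bigl(\frac{8(v+\tau)^2}{\tau^2}\Bigr)^\tau .$$
As $\tau\leq d\sqrt k$, we get $\beta\leq8(v+\tau)^2/\tau<0.04\,d^2$.

By ($*$), a non-zero $P\in R_j$ vanishes at fewer than $j(d+3)/2$ points of $A$. Since $j\leq14\sqrt k$, the vectors $\lambda$ which fail 3) form a set of dimension at most
$$\beta+j(d+3)/2+\nu<0.05\,d^2<r .$$
So the general $\lambda$ passes the test.
\end{proof}

\subsection{Examples}
Let $A$ be general.

For $(d,r)=(8,14)$, Theorem \ref{linear} shows that the $11$-dimensional variety of \cite{AC1} is the image of a linear $\Pj^{11}\subset\Pj^{13}$ under the inversion of the coordinates.

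For $(d,r)=(9,18)$ we have $s_0(18)=17$. The loci $W_{18}(A)$ and $W_{17}(A)$ studied in \cite{AC2} are irreducible, of codimension $1$ and $4$.

For $(d,r)=(12,30)$ we have $D=91$ and $s_0(30)=26$. The ranks of the forms in $\sn A^\circ$ are exactly $26,\dots,30$, and the ranks $29,28,27,26$ occur in codimension $4,7,10,13$. The closure of $W_{30}(A)$ is an irreducible hypersurface, whose general member has exactly two decompositions of length $30$.

\end{document}
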